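# Global Stability and the Fractional Limit of Density-Dependent Subdiffusion in Chemotaxis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a non-Markovian random walk in which trapped cells are released both by crowding and by a chemotactic gradient. Earlier work obtained its nonlinear fractional equation by formal expansion and its stationary densities numerically. We prove that this equation has a unique global weak solution and that the solutions of the master equation converge to it. The anomalous exponent may vary in space, and the initial density may be any finite measure. We then construct a Lyapunov functional for the nonlinear dynamics with memory. For increasing crowding rates of up to quadratic growth, it gives exponential convergence to a unique stationary density. The rate is explicit and survives the continuum limit, and neither the mass nor the nonlinearity has to be small.

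## 1. Introduction

Migrating cells respond to chemical signals and to the presence of other cells. Random walks are the standard way to turn these responses into equations for the cell density [2]. If the cells are also trapped for long times, the mean squared displacement grows like $t^\nu$ with $0<\nu<1$. The continuous time random walk (CTRW) then leads to the fractional Fokker–Planck equation (FFPE)

$$\partial_t\rho=\partial_x(\partial_x-\beta S')\,D\,\mathcal D_t^{1-\nu}\rho ,$$

where $S$ is the chemoattractant concentration and $\mathcal D_t^{1-\nu}$ is the Riemann–Liouville derivative [3, 4]. In this equation the signal only biases the direction of a jump.

Fedotov [5] added a density-dependent escape rate $\alpha(\rho)$, an idea developed in [6, 7]. Fedotov and Korabel [8] let an external field release trapped particles. Al-Sabbagh [1] combined the two mechanisms. He derived the master equation, expanded it formally in the lattice step, and solved the resulting stationary equation numerically. The central equation in this line of work is

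$$\partial_t\rho=\partial_x(\partial_xw-\beta S'w),\qquad w=D\,e^{-\Phi}\,\mathcal D_t^{1-\nu(x)}\big(e^{\Phi}\rho\big),\qquad \Phi=\int_0^t\big(\chi|S'|+\alpha(\rho)\big)ds. \tag{1.1}$$

The unknown enters the memory kernel of the highest-order term. The papers [1, 5–7] do not prove that (1.1) is solvable, that it is the limit of the walk, or that solutions approach a stationary density.

Rigorous subdiffusive limits of age-structured equations were obtained recently by Perthame and Tang [9] and by Berry, Gabriel, Lepoutre and Quiblier [10]. These concern linear models with a constant exponent. Linear equations of variable order are treated in [11–13]. The interacting CTRWs of [14] lead to a different class of kinetic equations. For the related elapsed-time neuron model, convergence to equilibrium is known for weak nonlinearities [15] and, through a non-expansion property, for inhibitory networks [16]. Those results do not cover the spatial model studied here.

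This work gives three results for the nonlinear model on an interval.

- **Theorem 1.** For every Lipschitz rate $\alpha\ge0$, equation (1.1) has a unique global weak solution, and the lattice densities converge to it strongly.
- **Theorem 2.** Suppose that $\alpha$ is nondecreasing, $\alpha(\rho)/\rho^2$ is nonincreasing, and the additional escape rate is bounded away from zero. Then the lattice model has a unique stationary density of each mass, and it attracts every initial density at an explicit exponential rate. This holds for every lattice step if $S$ is concave, and for small steps otherwise.
- **Theorem 3.** Under both sets of hypotheses, (1.1) relaxes exponentially to an explicit profile, and the continuum limit is uniform over $0\le t<\infty$.

To my knowledge these are the first well-posedness, convergence and global stability theorems for this class of models.

Several tools are classical. They are the decomposition of a memory kernel into relaxation modes with a quadratic energy [17], the $H^{-1}$ method for nonlinear diffusion [18], and the chain inequality for fractional derivatives (see [19]). The new ingredients are the nonlinear inequality of Lemma 5 and the time regularity of Lemma 3.

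## 2. Nonlinear Random Walk with Chemotactic Escape

Divide $[0,1]$ into $N\ge2$ sites of length $l=1/N$ with midpoints $x_n$. Let $\rho_n(t)$ be the density at site $n$, and let $M=l\sum_n\rho_n>0$ be the mass. Throughout, $S\in C^2[0,1]$, $\chi,\beta\ge0$, and $\alpha:[0,\infty)\to[0,\infty)$ is locally Lipschitz.

As in [1], a particle with residence time $\tau$ can leave site $n$ in three independent ways.

1. It escapes from its trap at rate $\nu_n/(\tau_n+\tau)$, where $0<\nu_n<1$ and $\tau_n>0$. The survival function is $\Psi_n(\tau)=(1+\tau/\tau_n)^{-\nu_n}$, and $\psi_n=-\Psi_n'$.
2. It is released by crowding at rate $\alpha(\rho_n)$.
3. It jumps up the gradient at rate $|c_n|$, where $c_n=\chi[S(nl)-S((n-1)l)]/l$. So it moves right at rate $c_n^+=\max(c_n,0)$ and left at rate $c_n^-=\max(-c_n,0)$.

The factor $l$ that multiplies the third rate in [1] is absorbed into $\chi$. Jumps of the first two kinds go right or left with probabilities

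$$p_n^+=\frac{\omega_{n-1}}{\omega_{n-1}+\omega_n},\qquad p_n^-=\frac{\omega_n}{\omega_{n-1}+\omega_n},\qquad \omega_n=e^{-\beta S(nl)}.$$

The symmetric case solved numerically in [1] is $\beta=0$. We set

$$m_n=2\omega_np_n^+=2\omega_{n-1}p_n^- ,$$

which is the harmonic mean of $\omega_{n-1}$ and $\omega_n$.

Write $A_n=|c_n|+\alpha(\rho_n)$. The structured density $\xi_n(t,\tau)$, whose integral over $\tau$ is $\rho_n$, satisfies

$$\partial_t\xi_n+\partial_\tau\xi_n=-\Big(\frac{\nu_n}{\tau_n+\tau}+A_n\Big)\xi_n,\qquad \xi_n(t,0)=j_n(t). \tag{2.1}$$

As in [1], the initial condition is $\xi_n(0,\tau)=\rho_n(0)\delta(\tau)$. If $i_n$ is the escape flux due to the first two mechanisms, the arrival flux is

$$j_n=p_{n-1}^+i_{n-1}+c_{n-1}^+\rho_{n-1}+p_{n+1}^-i_{n+1}+c_{n+1}^-\rho_{n+1}. \tag{2.2}$$

A jump that would leave $[0,1]$ returns the particle to its own site with zero residence time. For $n=1$ the first two terms in (2.2) are therefore replaced by $p_1^-i_1+c_1^-\rho_1$, and similarly for $n=N$.

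## 3. Master Equation and Memory Modes

Put $\Phi_n=\int_0^tA_n\,ds$, and let $dJ_n=\rho_n(0)\delta_0+j_n\,dt$, so that $J_n(t)$ counts all arrivals. The method of characteristics gives

$$\begin{aligned}\rho_n(t)&=\int_{[0,t]}\Psi_n(t-s)\,e^{\Phi_n(s)-\Phi_n(t)}\,dJ_n(s),\\ i_n(t)&=\alpha(\rho_n)\rho_n+\int_{[0,t]}\psi_n(t-s)\,e^{\Phi_n(s)-\Phi_n(t)}\,dJ_n(s).\end{aligned} \tag{3.1}$$

Together with (2.2), this is a finite Volterra system with a locally Lipschitz nonlinearity. Picard iteration gives a unique nonnegative local solution.

Differentiating the first line gives $\dot\rho_n=j_n-i_n-|c_n|\rho_n$. This is the conservation law $\dot\rho_n=F_{n-1}-F_n$, where $F_0=F_N=0$ and, for $0<n<N$,

$$\omega_nF_n=\tfrac12(m_ni_n-m_{n+1}i_{n+1})+\omega_nq_n,\qquad q_n=c_n^+\rho_n-c_{n+1}^-\rho_{n+1}. \tag{3.2}$$

Mass is conserved, so $\rho_n\le M/l$. All escape rates are then bounded, and the solution is global.

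The cumulative mass $P_n=l\sum_{k\le n}\rho_k$ obeys $\dot P_n=-lF_n$. For any $U$ with $U_0=U_N=0$, put $u_n=(U_n-U_{n-1})/l$. Summation by parts gives

$$l^2\sum_{n=1}^{N-1}\omega_nU_nF_n=\frac{l^3}{2}\sum_{n=1}^Nm_nu_ni_n+l^2\sum_{n=1}^{N-1}\omega_nU_nq_n. \tag{3.3}$$

The memory kernel is $\hat K_n=\hat\psi_n/\hat\Psi_n=1/\hat\Psi_n-s$, where a hat denotes the Laplace transform.

**Lemma 1.** *There is a finite positive measure $\sigma_n$ on $(0,\infty)$ such that $\hat K_n(s)=\int\frac{s}{s+r}\sigma_n(dr)$ and*

$$i_n=\alpha(\rho_n)\rho_n+\int(\rho_n-ry_{n,r})\,\sigma_n(dr),\qquad \dot y_{n,r}=\rho_n-(r+A_n)y_{n,r},\quad y_{n,r}(0)=0. \tag{3.4}$$

*Proof.* The function $\Psi_n$ is the Laplace transform of a gamma distribution, so $\hat\Psi_n$ is a Stieltjes function. The reciprocal of a nonzero Stieltjes function is a complete Bernstein function, and hence has the form $b_0+b_1s+\int\frac{s}{s+r}\sigma_n(dr)$ [20, Theorems 6.2 and 7.3]. Here $b_0=0$ because $\int_0^\infty\Psi_n=\infty$, and $b_1=1$ because $\Psi_n(0)=1$. The total mass of $\sigma_n$ is $\hat K_n(\infty)=\nu_n/\tau_n$.

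In the time domain, $\hat\psi_n=\hat K_n\hat\Psi_n$ reads

$$\psi_n=\int\big(\Psi_n-re^{-rt}*\Psi_n\big)\sigma_n(dr).$$

Convolve this with $e^{\Phi_n}dJ_n$ and use (3.1). The result is (3.4) with $y_{n,r}=e^{-\Phi_n}\big[e^{-rt}*(e^{\Phi_n}\rho_n)\big]$. ∎

We call the $y_{n,r}$ memory modes. On bounded time intervals, $y_{n,r}$, $ry_{n,r}$ and $\dot y_{n,r}$ are bounded uniformly in $r$. This justifies the differentiations under $\int\sigma_n(dr)$ below.

## 4. Subdiffusive Limit and the Nonlinear FFPE

Let $\nu:[0,1]\to(0,1)$ and $D:[0,1]\to(0,\infty)$ be continuous, and write $\nu_-=\min\nu$ and $\nu_+=\max\nu$. For a small parameter $\varepsilon$, choose

$$\nu_n=\nu(x_n),\qquad \Gamma(1-\nu_n)\,\tau_n^{\nu_n}=\varepsilon/D(x_n). \tag{4.1}$$

Then $\Psi_n=\varepsilon k_n$, where

$$k_n(t)=\frac{(\tau_n+t)^{-\nu_n}}{D(x_n)\Gamma(1-\nu_n)}\quad\text{approximates}\quad k(x,t)=\frac{t^{-\nu(x)}}{D(x)\Gamma(1-\nu(x))}.$$

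By dominated convergence, as $\varepsilon\to0$,

$$\varepsilon\hat K_n(s)-D(x_n)s^{1-\nu_n}\longrightarrow0 \tag{4.2}$$

uniformly in $n$ and for $s$ in compact subsets of $(0,\infty)$.

In this section we take the **subdiffusive scaling** $\varepsilon=l^2/2$, and $\alpha$ is globally Lipschitz. A subscript $l$ denotes the piecewise constant function built from lattice values, except that $P_l(x,t)=\int_0^x\rho_l$. Constants $C$, $C_T$, $c$ are positive and independent of $l$. We write $Q_T=(0,1)\times(0,T)$ and $m=e^{-\beta S}$.

Let $\rho_0$ be a nonnegative measure of mass $M$ on $[0,1]$, and set $P_0(x)=\rho_0([0,x])$. We formulate (1.1), with zero flux at both ends, in terms of $W=\int_0^tw\,ds$.

**Definition.** A *weak solution* is a pair $(\rho,W)$ with the following properties. The density $\rho\ge0$ belongs to $L^2(Q_T)$ for every $T$. The function $W\ge0$ is continuous in $x$, and nondecreasing and right-continuous in $t$, with the convention $W(x,0^-)=0$. With $P=\int_0^x\rho$, $A=\chi|S'|+\alpha(\rho)$ and $\Phi=\int_0^tA\,ds$,

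$$\rho(x,t)=\int_{[0,t]}k(x,t-s)\,e^{\Phi(x,s)-\Phi(x,t)}\,W(x,ds)\qquad\text{for a.e. }(x,t), \tag{4.3}$$

$$\partial_x(mW)=m(P-P_0),\qquad P(1,t)=M\qquad\text{for a.e. }t. \tag{4.4}$$

To see that this is (1.1), let $g(x,t)=D(x)t^{\nu(x)-1}/\Gamma(\nu(x))$. Then $g*k=1$, so (4.3) is equivalent to

$$g*(e^\Phi\rho)=\int_{[0,t]}e^\Phi\,dW. \tag{4.5}$$

This is the second equation of (1.1). Equation (4.4) is the first one, integrated in $x$ and $t$.

**Theorem 1.** *Let $\alpha\ge0$ be Lipschitz. For every $\rho_0$ there is exactly one weak solution. If the lattice data have mass $M$ and $P_l(\cdot,0)\to P_0$ in $L^1$, then for every $T$, as $l\to0$,*

$$\rho_l\to\rho\ \text{ in }L^p(Q_T)\quad(1\le p<2),\qquad P_l\to P\ \text{ in }C([0,T];L^2(0,1)).$$

The proof uses three lemmas.

### 4.1 Bounds on the lattice

Put $W_n=\varepsilon\int_0^ti_n\,ds$ and $V_n=\varepsilon J_n$. Since $J_n=\rho_n+\int_0^t(i_n+|c_n|\rho_n)ds$ and $\rho_n\le M/l$, we have $0\le V_n-W_n\le C_Tl$ on $[0,T]$. Integrating (3.2) in time gives

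$$m_{n+1}W_{n+1}-m_nW_n=l\omega_n\big(P_n(t)-P_n(0)\big)+l^2\omega_n\int_0^tq_n\,ds. \tag{4.6}$$

We have $l\sum|q_n|\le CM$. So the last terms in (4.6) have total size $O(l)$, and $m_nW_n$ is Lipschitz in $x_n$, uniformly for $t\le T$.

**Lemma 2.** *For small $l$, $\max_nV_n(T)\le C_T$ and $\|\rho_l\|_{L^2(Q_T)}\le C_T$.*

*Proof.* Since $\alpha(\rho)\le C(1+\rho)$, conservation of mass gives $l\sum_n(\rho_n(T)+\Phi_n(T))\le C_T$. Hence $\rho_n(T)+\Phi_n(T)\le C_T$ at some site. By (3.1),

$$\rho_n(T)\ge k_n(T)e^{-\Phi_n(T)}V_n(T),$$

so $V_n(T)\le C_T$ at that site. The Lipschitz bound extends this to all sites.

Next apply (3.3) with $U_n=P_n-Mnl$. This gives

$$\frac{d}{dt}\,\frac l2\sum\omega_nU_n^2=-\varepsilon l\sum m_n(\rho_n-M)i_n+O(l).$$

The first bound now implies $\varepsilon l\sum m_n\int_0^T\rho_ni_n\,dt\le C_T$.

At a fixed site, (3.4) gives

$$\rho(\rho-ry_r)=(\rho-ry_r)^2+ry_r(\dot y_r+Ay_r)\ge(\rho-ry_r)^2+\tfrac r2\partial_t(y_r^2).$$

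Integrate against $\sigma_n$ and in time, and use $\rho_ni_n\ge0$. We obtain

$$\int_0^T\!\!\int\big[(\rho-ry_r)^2+ry_r^2\big]\sigma_n(dr)\,dt\le(1+2T)\int_0^T\rho_ni_n\,dt.$$

By Cauchy–Schwarz the bracket is at least $\rho^2/(1+r)$. So the left side is at least $\hat K_n(1)\int_0^T\rho_n^2\,dt$. Finally, $\varepsilon\hat K_n(1)\ge c$ by (4.2). ∎

### 4.2 Regularity and uniqueness

**Lemma 3.** *Let $\gamma=\nu_-/2$. Every weak solution has $W$ continuous and $W(x,0)=0$. For a.e. $x$ and all intervals $I\subset[0,T]$,*

$$W(x,I)\le C_T|I|^\gamma,\qquad \int_I(\rho+A)\,dt\le C_T|I|^{1-\nu(x)+\gamma}. \tag{4.7}$$

*Proof.* Call a time good if (4.4) holds and (4.3) holds for a.e. $x$. Let $t_2$ be good, let $t_1<t_2$ be good or equal to $0^-$, and suppose that $h=t_2-t_1$ is small.

By (4.4), the function $m(W(\cdot,t_2)-W(\cdot,t_1))$ is Lipschitz with a constant independent of $t_1,t_2$. If its maximum is $H$, it is at least $H/2$ on a set of measure $c\min(1,H)$.

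Also $\int_0^1(\Phi(x,t_2)-\Phi(x,t_1))dx\le Ch$. So the increment of $\Phi$ is at most $1$ outside a set of measure $Ch$. Integrating (4.3) at time $t_2$ over $x$, we find

$$M\ge c\,h^{-\nu_-}H\,\big(c\min(1,H)-Ch\big).$$

Either $H\le Ch$ or $H\min(1,H)\le Ch^{\nu_-}$. In both cases $H\le Ch^\gamma$. Good times are dense and $W$ is monotone, so the first bound in (4.7) holds for every $x$ and $I$. The continuity statements follow.

For the second bound let $I=[t,t+h]$, and use $\rho\le k*dW$. The part of $dW$ in $[t-h,t+h]$ contributes at most $C_Th^{1-\nu}h^\gamma$ to $\int_I\rho$. The part in $[t-2^{j+1}h,t-2^jh]$ contributes at most $C_Th(2^jh)^{\gamma-\nu}$. These terms are summable over $j\ge0$ because $\nu-\gamma\ge\nu_-/2$. The bound for $A$ follows from $A\le C(1+\rho)$ and $1-\nu+\gamma\le1$. ∎

**Lemma 4.** *There is at most one weak solution.*

*Proof. Step 1: separating the linear part.* Fix $x$. We have $g(t)=\int e^{-rt}\sigma(dr)$ with $\sigma(dr)=D\pi^{-1}\sin(\pi\nu)r^{-\nu}dr$. Set

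$$y_r=e^{-\Phi}\big[e^{-rt}*(e^\Phi\rho)\big],\qquad y_r^0=e^{-rt}*\rho\ \ge y_r,\qquad Y=\int y_r\,\sigma(dr).$$

By (4.5), $Y=e^{-\Phi}\int_0^te^\Phi dW$, and therefore $W=Y+\int_0^tAY\,ds$. The differential equations for $y_r$ and $y_r^0$ give

$$y_r+\int_0^tAy_r\,ds=y_r^0+\int_0^tr(y_r^0-y_r)\,ds.$$

All terms are nonnegative, so we may integrate against $\sigma$. This yields

$$W=g*\rho+\int_0^tR\,ds,\qquad R(t)=\int_0^t|g'(t-s)|\Big(1-e^{-\int_s^tA}\Big)\rho(s)\,ds. \tag{4.8}$$

*Step 2: the remainder is of lower order.* Let $\tilde\rho$ be a second solution with the same data. Put $u=\rho-\tilde\rho$ and $f=R-\tilde R$. Since $|g'(t)|\le Ct^{\nu-2}$, Fubini's theorem gives

$$|f(t)|\le C\int_0^t(t-s)^{\nu-2}\Big(\int_s^tA\Big)|u(s)|\,ds+C\int_0^t|u(t')|\int_0^{t'}(t-s)^{\nu-2}\tilde\rho(s)\,ds\,dt'.$$

By (4.7), the kernel in the first term is at most $C_T(t-s)^{\gamma-1}$. In the second term put $h=t-t'$ and split the inner integral dyadically. By (4.7) it is at most

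$$C_T\sum_{j\ge0}(2^jh)^{\nu-2}(2^jh)^{1-\nu+\gamma}\le C_Th^{\gamma-1}.$$

Thus, with a constant independent of $x$,

$$|f|\le C_T\,t^{\gamma-1}*|u|. \tag{4.9}$$

*Step 3: energy estimate.* The function $U=\int_0^xu$ belongs to $L^2(0,T;H_0^1)$. By (4.4) and (4.8),

$$mU=\partial_x\big[m(g*u+1*f)\big].$$

Extend all functions by zero to $t<0$, and let a superscript $\eta$ denote convolution in time with a mollifier supported in $(0,\eta)$. Differentiate the mollified equation in time and test with $U^\eta$. For $t\le T$,

$$\frac12\int_0^1m\,U^\eta(t)^2dx+\iint_{Q_t}m\,u^\eta\,\partial_t(g*u^\eta)=-\iint_{Q_t}m\,u^\eta f^\eta .$$

For smooth $v$ with $v(0)=0$, integration by parts gives

$$\partial_t(g*v)=gv+\int_0^t|g'(t-s)|\,(v(t)-v(s))\,ds.$$

Applying this to $v$ and to $v^2$ shows that

$$v\,\partial_t(g*v)\ge\tfrac12\partial_t(g*v^2)+\tfrac12gv^2 .$$

The first term on the right has a nonnegative time integral, and $g$ has a positive lower bound on $Q_T$. Letting $\eta\to0$, we get $\|u\|_{L^2(Q_t)}\le C_T\|f\|_{L^2(Q_t)}$.

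Suppose that $u=0$ up to time $t_0\ge0$, and let $t_0+h\le T$. By (4.9) and Young's inequality,

$$\|u\|_{L^2(Q_{t_0+h})}\le C_Th^\gamma\|u\|_{L^2(Q_{t_0+h})}.$$

So $u=0$ up to $t_0+h$ for a step $h$ that depends only on $T$ and the constants above. Iteration gives $u=0$, and (4.8) gives $W=\tilde W$. ∎

### 4.3 Proof of Theorem 1

By Lemma 2, (4.6) and the Arzelà–Ascoli theorem, a subsequence of $W_l(\cdot,t)$ converges uniformly for every rational $t$. Let $W$ be the right-continuous regularisation of the limit. It is Lipschitz in $x$. By monotonicity, $W_l(\cdot,t)\to W(\cdot,t)$ uniformly for all but countably many $t$. For each $x$, the measures $V_l(x,dt)$ converge vaguely on $[0,\infty)$ to $W(x,dt)$.

Fix $x$. Equation (3.1) reads

$$\rho_l=e^{-\Phi_l}\big[k_l*(e^{\Phi_l}dV_l)\big]\le k_l*dV_l .$$

Since $k_l\le C_Tt^{-\nu_+}$, the functions $\rho_l(x,\cdot)$ are bounded in $L^p(0,T)$ for $1\le p<1/\nu_+$, uniformly in $x$. So the $\Phi_l(x,\cdot)$ are equicontinuous. Every subsequence has a further subsequence along which they converge locally uniformly to some $\Phi$.

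Along it, $e^{\Phi_l}dV_l\to e^\Phi dW$ vaguely, and $k_l\to k$ in $L^1(0,T)$. The convolutions then converge in $L^1(0,T)$. To see this, approximate $k$ in $L^1$ by continuous kernels that vanish near the origin; for these the convolutions converge pointwise and boundedly. Thus $\rho_l(x,\cdot)$ converges in $L^1(0,T)$ to a solution of (4.3) with $\Phi=\int_0^t(\chi|S'|+\alpha(\rho))ds$.

For the given measure $W(x,dt)$, this scalar equation has only one solution. Indeed, two solutions satisfy

$$|\rho-\tilde\rho|(t)\le C\,(k*dW)(t)\int_0^t|\rho-\tilde\rho|\,ds,$$

and Gronwall's lemma applies because $k*dW$ is integrable. So the further extraction was unnecessary, and $\rho_l(x,\cdot)$ converges for every $x$ along the first subsequence.

Dominated convergence in $x$ gives $\rho_l\to\rho$ in $L^1(Q_T)$. Lemma 2 gives $\rho\in L^2(Q_T)$ and convergence in $L^p(Q_T)$ for $p<2$. Summing (4.6) over $n$ and passing to the limit gives (4.4). Hence $(\rho,W)$ is a weak solution, and by Lemma 4 the whole family converges.

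By Lemma 3, $W$ is continuous, so the monotone functions $W_l$ converge locally uniformly in $(x,t)$. Let $t_l\to t$. The functions $P_l(\cdot,t_l)$ are monotone and bounded, and hence relatively compact in $L^2$. By (4.6), their only limit point is $P_0+m^{-1}\partial_x(mW(\cdot,t))$. This formula defines $P$ for every $t$, and the convergence in $C([0,T];L^2)$ follows. ∎

The formal expansion in [1] also retains a drift acting directly on $\rho$. That drift is the $q_n$ term in (4.6), which is $O(l)$. In the subdiffusive limit, the directed jumps act only through the tempering rate $\chi|S'|$.

## 5. Stationary Density and Its Global Stability

From now on we assume

$$\alpha(\rho)\text{ is nondecreasing},\qquad \alpha(\rho)/\rho^2\text{ is nonincreasing},\qquad a:=\alpha(0)+\chi\min|S'|>0. \tag{H}$$

The first two conditions hold for nondecreasing concave rates, for $a_0+a_1\rho^q$ with $a_0,a_1\ge0$ and $1\le q\le2$, and for sums of such rates. The affine rate used in [1] satisfies (H). The function $A_n(\rho)=|c_n|+\alpha(\rho)$ inherits both monotonicity properties, and $A_n\ge a$.

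### 5.1 The stationary density on the lattice

Here $l$, $\nu_n$ and $\tau_n$ are arbitrary. A time-independent solution of (2.1) has the form $\xi_n^*=j_n^*\Psi_n(\tau)e^{-A_n^*\tau}$, where $A_n^*=A_n(\rho_n^*)$. Its escape flux is

$$i_n^*=G_n(\rho_n^*),\qquad G_n(\rho)=\rho\big[\alpha(\rho)+\hat K_n(A_n(\rho))\big].$$

This is formula (3.4) with the modes $y_{n,r}^*=\rho_n^*/(r+A_n^*)$.

Condition (2.2) is equivalent to $F_{n-1}=F_n$ for all $n$, and so to $F_n\equiv0$. This gives the exact recursion

$$p_n^+G_n(\rho_n^*)+c_n^+\rho_n^*=p_{n+1}^-G_{n+1}(\rho_{n+1}^*)+c_{n+1}^-\rho_{n+1}^*. \tag{5.1}$$

Each side is a continuous increasing bijection of $[0,\infty)$. So every $\rho_n^*$ is a continuous increasing bijection of $\rho_1^*$, and exactly one solution has mass $M$. It is strictly positive.

Define

$$d_l=\frac{l^2}{2}\min_n\hat K_n(a),\qquad \lambda_l=d_l\,e^{-\beta(\max S-\min S)},\qquad \Lambda=\max(0,\max S'').$$

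**Theorem 2.** *Assume (H) and $l\chi\Lambda\le\lambda_l$. Put*

$$\mu_l=\min\Big(\frac{2a}{3},\lambda_l\Big),\qquad \mathcal E_0=\frac{M^2}{2}\max_n\omega_n+\frac{l^3}{4a}\sum_nm_n\hat K_n(a)(\rho_n^*)^2 .$$

*Then every solution of mass $M$ satisfies*

$$\frac l2\sum_n\omega_n\big(P_n(t)-P_n^*\big)^2\le\mathcal E_0e^{-\mu_lt},\qquad \int_0^\infty e^{\mu_lt}\,l\sum_nm_n(\rho_n-\rho_n^*)^2dt\le\frac{12\,\mathcal E_0}{d_l}. \tag{5.2}$$

For concave $S$ we have $\Lambda=0$, so the condition on $l$ is empty. This covers the constant and the decreasing quadratic gradients of [1]. The bound $\mathcal E_0$ depends on the initial density only through its mass.

The proof rests on an inequality for a single memory mode.

**Lemma 5.** *Let $A(\rho)>0$ be nondecreasing, with $A(\rho)/\rho^2$ nonincreasing. Let $\rho(t)\ge0$, $r>0$ and $\dot y=\rho-(r+A(\rho))y$. For a constant $\rho^*>0$ put $A^*=A(\rho^*)$, $y^*=\rho^*/(r+A^*)$, $u=\rho-\rho^*$ and $z=y-y^*$. Then, with $A=A(\rho(t))$,*

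$$u(u-rz)\ \ge\ \frac r2\frac{d}{dt}z^2+\frac13\Big(\frac{A}{r+A}u^2+Arz^2\Big). \tag{5.3}$$

*Proof.* Define $\theta\ge0$ by $(A-A^*)y^*=\theta u$, taking $\theta=0$ when $u=0$. Then $\dot z=(1-\theta)u-(r+A)z$, and so

$$Q:=u(u-rz)-rz\dot z=u^2-(2-\theta)ruz+r(r+A)z^2 .$$

The two monotonicity assumptions place $\sqrt{A/A^*}$ between $1$ and $\rho/\rho^*$. Hence $|\sqrt A-\sqrt{A^*}|\le\sqrt{A^*}\,|u|/\rho^*$. It follows that

$$0\le\theta\le\frac{A^*+\sqrt{AA^*}}{r+A^*}\le1+\frac12\sqrt{\frac Ar},$$

where the last step uses $r+A^*\ge2\sqrt{rA^*}$. Therefore $(2-\theta)^2\le4+A/(4r)$.

Put $\kappa^2=(r+A/16)/(r+A)$. The cross term satisfies

$$|(2-\theta)ruz|\le2\kappa\,|u|\sqrt{r(r+A)}\,|z|\le\kappa\big(u^2+r(r+A)z^2\big).$$

Thus $Q\ge(1-\kappa)\big(u^2+r(r+A)z^2\big)$. Finally,

$$1-\kappa\ge\frac{1-\kappa^2}{2}=\frac{15}{32}\,\frac{A}{r+A}\ge\frac13\,\frac{A}{r+A}.\qquad∎$$

Quadratic growth is the limit for this inequality. At the admissible value $z=-y^*/2$,

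$$Q=u^2+ruy^*+\tfrac14r(r+2A^*-A)(y^*)^2 ,$$

which tends to $-\infty$ as $\rho\to\infty$ if $A(\rho)/\rho^2\to\infty$.

*Proof of Theorem 2.* Let $u_n=\rho_n-\rho_n^*$, $U_n=P_n-P_n^*$ and $z_{n,r}=y_{n,r}-y_{n,r}^*$. The masses agree, so $U_0=U_N=0$. The Lyapunov functional is $\mathcal E=\mathcal E_1+\mathcal E_2$, where

$$\mathcal E_1=\frac l2\sum_n\omega_nU_n^2,\qquad \mathcal E_2=\frac{l^3}{4}\sum_nm_n\int rz_{n,r}^2\,\sigma_n(dr).$$

Write $\|u\|^2=l\sum m_nu_n^2$. Applying (3.3) to the difference of the two solutions gives

$$\dot{\mathcal E}_1=-\frac{l^3}{2}\sum m_nu_n(i_n-i_n^*)-l^2\sum\omega_nU_n(q_n-q_n^*). \tag{5.4}$$

*The memory term.* The function $\rho\,\alpha(\rho)$ is nondecreasing. Use (3.4) and integrate (5.3) against $\sigma_n$. Since $A_n\ge a$,

$$u_n(i_n-i_n^*)\ge\frac12\frac d{dt}\int rz_{n,r}^2\,\sigma_n(dr)+\frac13\hat K_n(a)u_n^2+\frac a3\int rz_{n,r}^2\,\sigma_n(dr).$$

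So the first term on the right of (5.4) is at most

$$-\dot{\mathcal E}_2-\frac{d_l}{3}\|u\|^2-\frac{2a}{3}\mathcal E_2 .$$

*The directed jumps.* Let $b_n=\omega_nc_n^+-\omega_{n-1}c_n^-$. Collecting the coefficients of $u_n=(U_n-U_{n-1})/l$, the last term of (5.4) equals

$$\begin{aligned}&-l\sum_{n=1}^N(U_n-U_{n-1})\big(\omega_nc_n^+U_n-\omega_{n-1}c_n^-U_{n-1}\big)\\&\qquad=-\frac l2\sum_{n=1}^N|b_n|(U_n-U_{n-1})^2+\frac l2\sum_{n=1}^{N-1}(b_{n+1}-b_n)U_n^2 .\end{aligned}$$

If $c_n>0$ then $\omega_n\le\omega_{n-1}$, and if $c_n<0$ then $\omega_n\ge\omega_{n-1}$. In either case $\omega_nc_n\le b_n\le\omega_{n-1}c_n$. Consequently

$$b_{n+1}-b_n\le\omega_n(c_{n+1}-c_n)\le\omega_n\,l\chi\Lambda .$$

The last term of (5.4) is therefore at most $l\chi\Lambda\,\mathcal E_1\le\lambda_l\mathcal E_1$.

*Conclusion.* Since $\sum u_n=0$, we have $2|U_n|\le l\sum_k|u_k|$, and so $U_n^2\le\frac l4\sum_ku_k^2$. This gives $\frac{d_l}{4}\|u\|^2\ge2\lambda_l\mathcal E_1$. Combining the three estimates,

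$$\dot{\mathcal E}+\mu_l\mathcal E+\frac{d_l}{12}\|u\|^2\le0. \tag{5.5}$$

At $t=0$ we have $|U_n|\le M$ and $z_{n,r}=-y_{n,r}^*$. Moreover

$$\int\frac{r\,\sigma_n(dr)}{(r+A_n^*)^2}\le\int\frac{\sigma_n(dr)}{r+a}=\frac{\hat K_n(a)}{a}.$$

Hence $\mathcal E(0)\le\mathcal E_0$, and integrating (5.5) gives (5.2). ∎

### 5.2 The stationary FFPE

The next result determines the continuum profile, both in the subdiffusive scaling and in the scaling where the drift of the directed jumps survives. Set

$$G(x,\rho)=D(x)\,\rho\,\big(\chi|S'(x)|+\alpha(\rho)\big)^{1-\nu(x)}.$$

**Proposition 6.** *Assume (H) and (4.1), and let $2\varepsilon/l\to\zeta\in[0,\infty)$ as $l\to0$. Then $\rho_l^*$ converges uniformly to the unique nonnegative continuous function $\rho^*$ of mass $M$ for which $w^*=G(x,\rho^*)$ satisfies*

$$(w^*)'=\beta S'w^*+\zeta\chi S'\rho^*. \tag{5.6}$$

*Proof.* By (4.2), $\varepsilon G_n(\rho)-G(x_n,\rho)\to0$, uniformly in $n$ and on bounded sets of $\rho$. Also $\varepsilon G_n(\rho)\ge c\rho$. The function $G(x,\cdot)$ increases with slope at least $c$, so its inverse is Lipschitz.

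Let $v_n=\varepsilon m_nG_n(\rho_n^*)$. By (3.2),

$$v_{n+1}-v_n=2\varepsilon\,\omega_nq_n^*.$$

The total variation of $v$ is thus at most $C\varepsilon M/l\le C$. Some site has $\rho_n^*\le M$, so $v$ is bounded, and then so is $\rho_l^*$. It follows that $|v_{n+1}-v_n|\le Cl$.

By Arzelà–Ascoli, $v_l$ converges uniformly along a subsequence to some $v$. Then $\rho_l^*$ converges uniformly to the function $\rho^*$ defined by $v=mG(x,\rho^*)$. In the limit $v'=\zeta\chi mS'\rho^*$, which is (5.6).

The right side of this equation is Lipschitz in $v$, so distinct solutions are strictly ordered and have different masses. The limit is therefore unique. ∎

For $\beta=0$ and $\zeta>0$, the derivative of (5.6) is the stationary advection–diffusion equation of [1], up to the normalisation of constants and a term that vanishes with $\varepsilon$. The subdiffusive scaling has $\zeta=0$. The profile is then given by

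$$D(x)\,\rho^*\big(\chi|S'|+\alpha(\rho^*)\big)^{1-\nu(x)}=C_M\,e^{\beta S(x)}, \tag{5.7}$$

where the constant $C_M$ is fixed by the mass.

**Theorem 3.** *Let $\alpha$ be Lipschitz and satisfy (H), and let $S\in C^2[0,1]$ be arbitrary. Define $\rho^*$ by (5.7), let $P^*=\int_0^x\rho^*$, and put*

$$\mu=\min\Big(\frac{2a}{3},\ e^{-\beta(\max S-\min S)}\min_xD(x)a^{1-\nu(x)}\Big).$$

*Every weak solution of (1.1) with mass $M$ satisfies*

$$\|P(t)-P^*\|_{L^2}^2\le Ce^{-\mu t},\qquad \int_0^\infty e^{\mu t}\|\rho(t)-\rho^*\|_{L^2}^2\,dt\le C, \tag{5.8}$$

*where $C$ depends on $\rho_0$ only through $M$. The lattice solutions of Theorem 1 satisfy*

$$\sup_{t\ge0}\|P_l(t)-P(t)\|_{L^2}\longrightarrow0\qquad\text{as }l\to0.$$

*Proof.* By (4.2), $d_l\to\min_xD(x)a^{1-\nu(x)}>0$. Hence $l\chi\Lambda\le\lambda_l$ for small $l$, and $\mu_l\to\mu$. By (4.2) and Proposition 6, $\mathcal E_0$ stays bounded as $l\to0$.

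By Theorem 1, every weak solution is a limit of lattice solutions. Passing to the limit in (5.2), with Fatou's lemma for the integral, gives (5.8).

For $t\ge T$ and small $l$, (5.2) and (5.8) give

$$\|P_l(t)-P(t)\|_{L^2}\le Ce^{-\mu T/4}+\|P_l^*-P^*\|_{L^2}.$$

On $[0,T]$ the convergence is uniform by Theorem 1. Let $l\to0$ and then $T\to\infty$. ∎

## 6. Conclusions

We have proved that the nonlinear tempered FFPE (1.1) is uniquely solvable for all time and is the limit of the density-dependent chemotactic walk. This extends the rigorous subdiffusive limits of [9, 10], in one dimension, to a nonlinear model with a space-dependent exponent.

The stationary density is determined exactly by (5.1) on the lattice and by (5.6) or (5.7) in the continuum. Under the hypotheses of Theorems 2 and 3, it attracts all initial densities exponentially fast. The heavy-tailed memory therefore cannot sustain oscillations or produce multiple equilibria, however large the mass. The long-time limit and the subdiffusive continuum limit commute.

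The results concern the mean-field master equation on a bounded interval, with zero initial residence times and jump directions that do not depend on the density. No convergence rate in $l$ is claimed. Global stability remains open for decreasing crowding rates and for rates that grow faster than quadratically.
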